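\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}

\title{Intersections of fractal sets with Lipschitz surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\R^d$ be a compact set of topological dimension at least $k$ and let $\phi$ be any gauge function. When $K$ is uniformly porous on lines, we prove that some Lipschitz image of $[0,1]^k$ meets $K$ in positive $\HH^\phi$ measure if and only if $\int_0^1\phi(t)^{-1/k}dt<\infty$. Without porosity, the condition remains sufficient if $k=1$ or if $\phi(t)/t^k$ is non-increasing. This extends a theorem of Ivrii and Vu from curves to all dimensions and removes its monotonicity hypothesis. Along the way, we show that every compact set in $\R^d$ of topological dimension at least $k$ contains an Ahlfors $k$-regular set, and we characterize the $k$-rectifiable measures on sets which are uniformly porous on lines.
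\end{abstract}

\section{Introduction}

Let $S$ be the von Koch snowflake. A rectifiable curve can only meet $S$ in a set of zero length. Nevertheless, by a theorem of Balka and Harangi \cite{BH}, the intersection can have Hausdorff dimension 1, and the same is true with any non-degenerate continuum in place of $S$.

Ivrii and Vu \cite{IV} recently located the threshold. A compact set $K\subset\R^d$ is {\em uniformly porous on lines}, or UPL, if for some $\eta>0$, every segment $I$ has a point at distance at least $\eta|I|$ from $K$. For gauges with $\phi(t)/t$ non-increasing, they proved two statements. If $\int_0^1dt/\phi(t)$ diverges, then UPL sets meet all rectifiable curves in zero $\HH^\phi$ measure. If it converges, then every non-degenerate continuum meets some rectifiable curve in positive $\HH^\phi$ measure.

What is the threshold for the torus $S\times S\subset\R^4$ and Lipschitz images of a square? And does the monotonicity of $\phi(t)/t$ matter? We answer both questions. By a {\em gauge}, we mean any continuous non-decreasing function $\phi:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. A {\em Lipschitz $k$-surface} is the image of a Lipschitz map $[0,1]^k\to\R^d$. We write $\dim$ for topological dimension. Thus Lipschitz 1-surfaces are rectifiable curves, and a compact set has $\dim K\ge1$ precisely when it contains a non-degenerate continuum.

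\begin{theorem}\label{main}
Let $K\subset\R^d$ be compact, $k\ge1$ an integer and $\phi$ a gauge.

{\em (1)} If $K$ is UPL and
$$\int_0^1\frac{dt}{\phi(t)^{1/k}}=\infty,$$
then $\HH^\phi(K\cap\Sigma)=0$ for every Lipschitz $k$-surface $\Sigma$.

{\em (2)} If $\dim K\ge k$ and the integral converges, then $\HH^\phi(K\cap\Sigma)>0$ for some Lipschitz $k$-surface $\Sigma$ in each of the following cases:
$$\text{{\em (a)} $k=1$,}\qquad\text{{\em (b)} $K$ is UPL,}\qquad\text{{\em (c)} $\phi(t)/t^k$ is non-increasing.}$$
\end{theorem}

For $k=1$, this is \cite[Theorem 1.1]{IV} with no hypothesis on the gauge. For UPL sets of dimension at least $k$, it is a complete dichotomy for every $k$ and every gauge. Case (c) with $\phi(t)=t^k\log^{k+1}(1/t)$ for small $t$ extends the Balka--Harangi theorem: any compact set with $\dim K\ge k$ meets some Lipschitz $k$-surface in Hausdorff dimension $k$. We do not know whether (2) remains true when none of (a), (b), (c) holds.

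The constructions in \cite{BH,IV} repeatedly cut a continuum into smaller continua. For $k\ge2$, we rely on the following result instead. It strengthens, for compact sets in $\R^d$, Szpilrajn's theorem that $\dim K\ge k$ implies $\HH^k(K)>0$.

\begin{theorem}\label{regular}
Every compact set $K\subset\R^d$ with $\dim K\ge k\ge1$ contains a compact Ahlfors $k$-regular set. That is, $K$ carries a measure $\mu\ne0$ with $\mu(B(x,r))\asymp r^k$ for all $x\in\supp\mu$ and $0<r\le1$.
\end{theorem}

A measure is {\em $k$-rectifiable} if it is carried by countably many Lipschitz $k$-surfaces. Balka and Keleti's work \cite{BK} implies that measures of packing dimension less than $k$ have this property. A pointwise characterization is an open problem for $2\le k<d$, see \cite{B}. We give one for measures on UPL sets. Let $Q_n(x)$ be the half-open dyadic cube of side $2^{-n}$ containing $x$ and set
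$$W_\mu(x)=\sum_{n=0}^\infty\frac{2^{-n}}{\mu(Q_n(x))^{1/k}}.$$

\begin{theorem}\label{measures}
A finite Borel measure $\mu$ on a compact UPL set is $k$-rectifiable if and only if $W_\mu<\infty$ $\mu$-almost everywhere.
\end{theorem}

For $k=1$, sufficiency is due to Badger and Schul \cite{BS1}. The $k$-th root appears in their square packing construction \cite{BS2}, which gives a sufficient condition in terms of the maximal branching in each generation of a tree. That paper also records a result of Alberti and Cs\"ornyei: a specific Cantor set in $\R^3$ which narrowly fails this condition lies in no Lipschitz 2-surface.

\subsection*{Example 1: Products of snowflakes}

The snowflake is UPL \cite{IV}, and projecting segments onto the factors shows that so is $S^k\subset\R^{2k}$. Let $\phi(t)=t^k\log^a(1/t)$ for small $t$. By Theorem \ref{main}, some Lipschitz $k$-surface meets $S^k$ in positive $\HH^\phi$ measure if and only if $a>k$.

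For the cylinder $S\times[0,1]^{k-1}$, the condition $a>1$ is already sufficient. Indeed, one can multiply a Frostman measure on $S\cap\gamma$ for the gauge $t\log^a(1/t)$ by Lebesgue measure. Hence, in part (1), porosity on lines cannot be relaxed to porosity on $k$-planes when $k\ge2$.

\subsection*{Example 2: An oscillating gauge}

Let $t_j=2^{-2^j}$ and $\phi(t)=\inf_{j\ge1}j^2\max(t_j,t^2/t_j)$. Then $\int_0^1dt/\phi(t)\le\sum_j2/j^2$, so case (a) applies. This cannot be obtained by comparison with the gauges of \cite{IV}. If $tL(t)\lesssim\phi(t)$ with $L$ non-increasing, then $L\lesssim j^2$ on $[t_j,1]$, and therefore $\int_0^1dt/(tL(t))\gtrsim2^j/j^2$ for every $j$.

\section{Background on cubes, surfaces and porosity}

Balls $B(x,r)$ are closed, and $[A]_\delta$ is the closed $\delta$-neighbourhood of $A$. Since a gauge is monotone, for any $0<q<1$ we have
\begin{equation}\label{discrete}
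\int_0^1\phi(t)^{-1/k}dt<\infty\quad\Longleftrightarrow\quad\sum_{n\ge0}q^n\phi(q^n)^{-1/k}<\infty,
\end{equation}
and these conditions force $\phi(t)\gtrsim t^k$ on $[0,1]$. By Frostman's lemma and the mass distribution principle \cite{BP}, a compact set $F\subset\R^d$ has $\HH^\phi(F)>0$ if and only if it carries a measure $\mu\ne0$ with $\mu(B(x,r))\lesssim\phi(r)$ for all $x$ and all small $r$.

\begin{lemma}[{\cite[Theorem 2.1]{KRS}}]\label{cells}
A non-empty compact set $X\subset\R^d$ has finite Borel partitions $\Delta_0,\Delta_1,\dots$, each refining the previous one, such that every $Q\in\Delta_n$ contains a point $z_Q$ with
$$X\cap B(z_Q,\ell(Q)/4)\subset Q\subset B(z_Q,2\ell(Q)),\qquad\ell(Q):=8^{-n}.$$
\end{lemma}

We call these sets {\em cells}. A cell remembers its generation, and for cells, $R\subset Q$ means that $R$ is $Q$ or a descendant of $Q$. The points $z_Q$, $Q\in\Delta_n$, are $8^{-n}/4$-separated, so a ball of radius $A8^{-n}$ meets at most $C(A,d)$ cells of $\Delta_n$.

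Let $\mathcal D_n$ be the family of half-open dyadic cubes in $\R^d$ of side $\ell(Q)=2^{-n}$, and let $\mathcal D=\bigcup_{n\ge0}\mathcal D_n$. The {\em energy} of a measure is
$$\mathscr E(\mu)=\int W_\mu\,d\mu=\sum_{Q\in\mathcal D,\ \mu(Q)>0}\ell(Q)\,\mu(Q)^{1-1/k}.$$
The next lemma will be our source of Lipschitz surfaces.

\begin{lemma}\label{sufficient}
If $\mu$ is a finite compactly supported measure on $\R^d$ and $W_\mu<\infty$ $\mu$-a.e., then $\mu$ is $k$-rectifiable.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is a probability measure, and we only consider cubes of positive measure. Choose half-open intervals $I_Q$ of length $\mu(Q)$, nested in the same way as the cubes, so that each generation partitions $[0,1)$.

If $k=1$, put $\Omega_Q=I_Q$. If $k\ge2$, fix a bijection between the $2^k$-adic intervals in $[0,1)$ and the dyadic cubes in $[0,1)^k$ which preserves measure and inclusion. Let $\Omega_Q$ be the union of the cubes corresponding to the maximal $2^k$-adic intervals in $I_Q$. These cubes have side at most $\mu(Q)^{1/k}$, and there are at most $2^{k+1}$ of each size, so their surface areas add up to $O(\mu(Q)^{1-1/k})$. In both cases, the sets $\Omega_Q$ are nested, disjoint within each generation, and satisfy $|\Omega_Q|=\mu(Q)$ and
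\begin{equation}\label{collar}
\bigl|\{u\in\Omega_Q:B(u,\delta)\not\subset\Omega_Q\}\bigr|\le C\delta\,\mu(Q)^{1-1/k},\qquad\delta>0.
\end{equation}

Almost every $u\in[0,1)^k$ determines nested cubes $P_n(u)\in\mathcal D_n$ with $u\in\Omega_{P_n(u)}$. Let $g(u)$ be the common point of their closures. Testing against continuous functions shows that $g$ pushes Lebesgue measure forward to $\mu$.

Given $M>0$, let $\mathcal T$ consist of the cubes $Q$ with $\sum_{R\in\mathcal D,\,R\supset Q}\ell(R)\mu(R)^{-1/k}\le M$. Then
$$\sum_{Q\in\mathcal T}\ell(Q)\mu(Q)^{1-1/k}=\int\sum_{Q\in\mathcal T,\ Q\ni x}\ell(Q)\mu(Q)^{-1/k}\,d\mu(x)\le M.$$
Let $E$ be the set of $u$ such that for all $n$, we have $P_n(u)\in\mathcal T$ and $B(u,\varepsilon2^{-n})\subset\Omega_{P_n(u)}$. The first requirement alone defines a set of measure $\mu\{W_\mu\le M\}$. Hence (\ref{collar}) gives
$$|E|\ge\mu\{W_\mu\le M\}-C\varepsilon M.$$
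If $u,v\in E$ and $n$ is the first index with $P_n(u)\ne P_n(v)$, then $|u-v|\ge\varepsilon2^{-n}$ while $|g(u)-g(v)|\lesssim2^{-n}$. If there is no such index, then $g(u)=g(v)$. So $g|_E$ is Lipschitz, and it extends to a Lipschitz map on $[0,1]^k$ whose image has $\mu$-measure at least $|E|$. Taking $M$ large and then $\varepsilon$ small makes $|E|$ as close to 1 as we like.
\end{proof}

Porosity will only be used through the following lemma. It is a version for paths of Tyson and Wu's characterization of snowflake spaces \cite{TW}, and we include a proof.

\begin{lemma}\label{snowflake}
If $K$ is a non-empty compact UPL set, there are $p>1$ and $c>0$ such that every rectifiable path $\gamma$ in $\R^d$ with endpoints $x,y$ satisfies
$$\int_\gamma\dist(\cdot,K)^{p-1}ds\ge c|x-y|^p.$$
\end{lemma}

\begin{proof}
Assume $\eta\le1$ and choose $p>1$ with $\vartheta:=2^{1-p}\sqrt{1+\eta^2}>1$. Fix $\delta>0$. Let $a$ be the infimum of the ratio
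$$L^{-p}\int_\gamma(\delta+\dist(\cdot,K))^{p-1}ds,\qquad L=|x-y|,$$
over all paths with distinct endpoints. The ratio is at least $(\delta/L)^{p-1}$. If $L\ge2\diam K$, one endpoint is at distance at least $L/4$ from $K$, and the ratio is at least $8^{-p}$. Hence $0<a<\infty$.

Given $\gamma$, choose $z\in[x,y]$ with $\dist(z,K)\ge\eta L$. The path contains a point $w$ of the hyperplane through $z$ perpendicular to $[x,y]$. If $|w-z|\le\eta L/2$, the part of $\gamma$ in $B(w,\eta L/4)$ shows that the ratio is at least $(\eta/4)^p$. Otherwise, $|x-w|+|w-y|\ge L\sqrt{1+\eta^2}$, so $|x-w|^p+|w-y|^p\ge\vartheta L^p$. Cutting $\gamma$ at $w$, we see that the ratio is at least $\vartheta a$. Thus $a\ge\min((\eta/4)^p,\vartheta a)$, which forces $a\ge(\eta/4)^p$. Now let $\delta\to0$.
\end{proof}

\section{Connected compact sets}

This section proves case (a) of Theorem \ref{main}:

\begin{theorem}\label{curves}
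Let $K\subset\R^d$ be a non-degenerate continuum and $\phi$ any gauge with $\int_0^1dt/\phi(t)<\infty$. Then $\HH^\phi(K\cap\gamma)>0$ for some rectifiable curve $\gamma$.
\end{theorem}

For a general gauge, we cannot afford to pay for every cell that carries mass. We will pay only for certain marked cells, chosen so that the total size at least doubles from one layer of marked cells to the next, except at the last generation. A related Frostman-type stopping rule is used in \cite{AV}.

Take the cells of $K$. Fix a cell $Q_0$ with $\ell(Q_0)<\diam K$ and an integer $N$ larger than its generation. No constant below depends on $N$.

\begin{lemma}\label{selection}
There is $M=M(d)$ such that each cell $Q\subset Q_0$ of generation less than $N$ has a family $\mathcal L(Q)$ of pairwise disjoint strict descendants, of generation at most $N$, with the following properties:

{\em (i)} $\sum_{P\in\mathcal L(Q),\,P\subset R}\ell(P)\le M\ell(R)$ for every cell $R\subset Q$.

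{\em (ii)} $\ell(Q)\le\frac12\sum_{P\in\mathcal L(Q)}\ell(P)+16\sum_{P\in\mathcal L(Q)\cap\Delta_N}\ell(P)$.

{\em (iii)} The points $z_Q$ and $z_P$, $P\in\mathcal L(Q)$, lie in a connected finite union of segments $\Gamma_Q$ of total length $\lesssim\ell(Q)$.
\end{lemma}

\begin{proof}
Let $b=b(d)$ bound the number of children of a cell and put $M=\max(2b,160)$. Let $K_Q\subset Q$ be the component of $z_Q$ in $K\cap B(z_Q,\ell(Q)/4)$. Since the continuum $K$ leaves this ball, $K_Q$ reaches its boundary, so $\diam K_Q\ge\ell(Q)/4$.

Two cells are {\em adjacent} if their closures meet. Consider covers of $K_Q$ by disjoint cells $P\subset Q$ of generation at most $N$, each meeting $K_Q$. Such a cover is {\em admissible} if it satisfies (i) and the generations of adjacent members differ by at most 1. To {\em split} a member is to replace it with those of its children which meet $K_Q$. Start from $\{Q\}$ and split members for as long as this can be done admissibly. Let $\mathcal L(Q)$ be the final cover. The first split is admissible, so $Q\notin\mathcal L(Q)$.

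Call a cell $R\subset Q$ {\em crowded} if the sum in (i) is at least $M\ell(R)/2$. Let $P\in\mathcal L(Q)\setminus\Delta_N$. Moving to a larger adjacent member for as long as possible, we arrive at a member $P'$ with no larger neighbour, and $P\subset B(z_{P'},3\ell(P'))$. Splitting $P'$ would preserve the adjacency condition, so it must violate (i) for some $R\supset P'$. The split adds at most $b\ell(P')\le M\ell(R)/2$ to the sum, so $R$ is crowded.

Consequently, $K_Q$ is covered by the members of $\mathcal L(Q)\cap\Delta_N$ and the balls $B(z_R,5\ell(R))$, where $R$ runs over the maximal crowded cells. The diameters of these sets add up to at least $\diam K_Q$. Therefore
$$\frac{\ell(Q)}4\le\frac{20}M\sum_{P\in\mathcal L(Q)}\ell(P)+4\sum_{P\in\mathcal L(Q)\cap\Delta_N}\ell(P),$$
which gives (ii).

For (iii), join $z_P$ to $z_{P'}$ whenever $P$ and $P'$ are adjacent members. This graph is connected because $K_Q$ is. Each $z_P$ has boundedly many edges, all of length $\lesssim\ell(P)$, so by (i), the total length is $\lesssim\ell(Q)$. One more segment attaches $z_Q$.
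\end{proof}

We {\em mark} $Q_0$, and whenever a cell $Q$ of generation less than $N$ is marked, we mark the members of $\mathcal L(Q)$. Let $\mathcal T$ be the tree of cells in $Q_0$ which contain a marked cell. All of its leaves are marked and have generation $N$. A {\em subtree} is a set $\mathcal S\subset\mathcal T$ which contains $Q_0$ and the parent of each of its other members. Let $\partial\mathcal S$ consist of the cells of $\mathcal S$ which have generation $N$ or have a child in $\mathcal T\setminus\mathcal S$.

\begin{lemma}\label{isoperimetric}
For every subtree $\mathcal S$,
$$\sum_{Q\in\mathcal S\ \mathrm{marked}}\ell(Q)\lesssim\sum_{R\in\partial\mathcal S}\ell(R).$$
\end{lemma}

\begin{proof}
Denote the left and right sums by $A$ and $B$. Suppose that $Q\in\mathcal S\setminus\Delta_N$ is marked and $P\in\mathcal L(Q)\setminus\mathcal S$. The nearest ancestor $R$ of $P$ in $\mathcal S$ belongs to $\partial\mathcal S$, and it determines $Q$ as the smallest marked cell containing $R$. By (i), the sum of $\ell(P)$ over all such pairs $(Q,P)$ is at most $MB$. Summing (ii) over the marked cells of $\mathcal S\setminus\Delta_N$ now gives
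$$A-B\le\tfrac12(A+MB)+16(B+MB).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Define $\kappa(R)=\phi(\ell(R))$ on the leaves of $\mathcal T$. For the other cells, put
$$\kappa(R)=\min\Bigl(\phi(\ell(R)),\ \sum_{R'}\kappa(R')\Bigr),$$
where $R'$ runs over the children of $R$ in $\mathcal T$. The maximal cells with $\kappa(R)=\phi(\ell(R))$ form the boundary of a subtree $\mathcal S_0$. Since $\phi(t)\gtrsim t$, Lemma \ref{isoperimetric} yields
\begin{equation}\label{mass}
\kappa(Q_0)=\sum_{R\in\partial\mathcal S_0}\phi(\ell(R))\gtrsim\sum_{R\in\partial\mathcal S_0}\ell(R)\gtrsim\ell(Q_0).
\end{equation}

We now distribute mass greedily, as in \cite{IV}. Put $m(Q_0)=\kappa(Q_0)$. Divide the mass of each cell among its children in $\mathcal T$ so that $m\le\kappa$ and at most one child has $0<m<\kappa$. Call such a child {\em partial}, and call a cell {\em saturated} if $m(R)=\phi(\ell(R))$. Let $\mathcal S$ be the subtree of cells of positive mass.

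If $R\in\mathcal S$ is neither partial nor saturated, then it is not a leaf and all of its children in $\mathcal T$ have $m=\kappa>0$. Such a cell is not in $\partial\mathcal S$ and has no partial child. Hence each cell of $\partial\mathcal S$ is saturated or belongs to a chain of partial cells hanging from a saturated cell. Each saturated cell has at most one such chain. Since there are at most $\kappa(Q_0)/\phi(8^{-n})$ saturated cells in $\Delta_n$,
$$\sum_{R\in\partial\mathcal S}\ell(R)\le\frac87\sum_{R\ \mathrm{saturated}}\ell(R)\le\frac87\,\phi(\ell(Q_0))\sum_{n\ge0}\frac{8^{-n}}{\phi(8^{-n})}<\infty.$$

By Lemmas \ref{selection} and \ref{isoperimetric}, the union of the sets $\Gamma_Q$ over the marked cells $Q\in\mathcal S\setminus\Delta_N$ is a connected graph whose length is bounded independently of $N$. Running through each edge twice, we parametrize it by a map $\gamma_N:[0,1]\to\R^d$ with bounded Lipschitz constant. The measure
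$$\mu_N=\sum_{R\in\mathcal S\cap\Delta_N}m(R)\,\delta_{z_R}$$
is carried by $K\cap\gamma_N([0,1])$. As $m(R)\le\phi(\ell(R))$, it satisfies $\mu_N(B(x,r))\lesssim\phi(r)$ for $8^{-N}\le r\le\ell(Q_0)$.

Along a subsequence, $\gamma_N$ converges uniformly to a rectifiable curve $\gamma$ and $\mu_N$ converges weakly to a measure $\mu$ on $K\cap\gamma$. By (\ref{mass}), $\mu\ne0$. Since $\mu(B(x,r))\lesssim\phi(r)$ for small $r$, we conclude that $\HH^\phi(K\cap\gamma)>0$.
\end{proof}

\section{Compact sets of higher dimension}

Here we prove Theorem \ref{regular} and cases (b) and (c) of Theorem \ref{main}. A non-empty compact set $Y$ is {\em lower $s$-regular} if its Hausdorff content satisfies $\HH^s_\infty(Y\cap B(y,r))\gtrsim r^s$ for all $y\in Y$ and $0<r\le1$.

\begin{theorem}\label{lower}
Every compact set $K\subset\R^d$ with $\dim K\ge k\ge1$ contains a lower $k$-regular set.
\end{theorem}

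If $k=d$, then $K$ contains a ball \cite[Chapter IV]{HW}, so we assume $k<d$. We will deform $K$ one scale at a time, from small scales to large ones, erasing it where it has little area and simplifying it where it has too much. The essential point is that no step increases the area, so no constants accumulate. The tool is the Federer--Fleming projection:

\begin{lemma}[{\cite[Proposition 3.1]{DS}}]\label{FF}
Divide a closed cube $R\subset\R^d$ into $2^{jd}$ congruent closed cubes and let $\mathcal K$ be the union of their $k$-faces. If $Z\subset R$ is compact and $\HH^k(Z)<\infty$, there is a Lipschitz map $\pi:R\to R$, equal to the identity on $\partial R$, such that $\pi(Z)\subset\mathcal K\cup\partial R$ and for each of the small cubes $P$,
$$\pi(P)\subset P,\qquad\HH^k(\pi(Z\cap P))\le C_d\,\HH^k(Z\cap P).$$
\end{lemma}

The next argument is modelled on the density estimates for quasiminimal sets in \cite{DS}.

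\begin{lemma}\label{surgery}
There is $C_0=C_0(d)\ge2$ such that for any $0<\theta<1$ and $D\ge1$, the following holds for some $\varepsilon>0$ and all large $M$. Let $Q$ be a closed cube of side $r$ and $Z\subset4Q$ a compact set with $\HH^k(Z)\le DMr^k$. Then there is a continuous map $\psi:Z\to4Q$ which fixes each point of $Z\cap\partial(4Q)$, moves points by at most $\theta r$, and satisfies:

{\em (i)} $\HH^k(\psi(Z))\le\HH^k(Z)$.

{\em (ii)} $\HH^k(\psi(Z)\cap A)\le C_0\HH^k(Z\cap[A]_{\theta r})$ for every compact set $A$.

{\em (iii)} $\HH^k(\psi(Z)\cap2Q)\le Mr^k$.

{\em (iv)} If $\HH^k(Z)\le\varepsilon r^k$, then $\HH^k(\psi(Z)\cap2Q)=0$.
\end{lemma}

\begin{proof}
Let $R_s=[-s,s]^d$. We may assume that $r=1$, $2Q=R_1$ and $4Q=R_2$. Write $m(s)=\HH^k(Z\cap R_s)$.

Suppose $0<t\le\theta/\sqrt d$ and $1+t\le s\le2$. Apply Lemma \ref{FF} to $Z\cap R_s$, with small cubes of side between $t/4$ and $t/2$. Let $\psi_{s,t}$ be the resulting map, extended by the identity outside $R_s$. It moves points by at most $\theta$ and satisfies (ii). Only small cubes which touch $\partial R_s$ can send points to $\partial R_s$, and these cubes miss $R_{s-t}$. Hence, for a suitable $C_0$,
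\begin{align}
\HH^k\bigl(\psi_{s,t}(Z)\cap\partial R_s\bigr)&\le C_0\bigl(m(s)-m(s-t)\bigr),\label{wall}\\
\HH^k\bigl(\psi_{s,t}(Z)\cap\operatorname{int}R_s\bigr)&\le\HH^k(\mathcal K)\le C_0t^{k-d}.\label{inside}
\end{align}

If $m(s)\le c_0t^k$ for a small $c_0=c_0(d)$, we can do better. In this case, $\psi_{s,t}(Z)$ misses a point in the relative interior of each $k$-face. In every $k$-face not contained in $\partial R_s$, project radially from such a point onto the boundary of the face. The composition $\psi^*_{s,t}$ is continuous on $Z$ and still keeps points in their small cubes. Its image lies in the union of $\psi_{s,t}(Z)\setminus\operatorname{int}R_s$ and the $(k-1)$-faces. So it satisfies (ii) and (\ref{wall}), and the left side of (\ref{inside}) becomes 0.

Define $q\in(0,1)$ by $q^k=1-1/C_0$. Put $t_i=(1-q)q^i\theta/\sqrt d$ and $\varepsilon=c_0t_0^k$.

\smallskip\noindent{\em Case 1: $m(2)\le\varepsilon$.} Let $s_0=2$ and $s_{i+1}=s_i-t_i$, so that $s_i>1$ for all $i$. If $m(s_{i+1})\le q^km(s_i)$ for every $i$, then $m(1)=0$ and the identity map works. Otherwise, let $i$ be the first index for which this fails. Then
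$$m(s_i)\le c_0t_i^k,\qquad C_0\bigl(m(s_i)-m(s_{i+1})\bigr)\le m(s_i),$$
so $\psi^*_{s_i,t_i}$ has all the required properties.

\smallskip\noindent{\em Case 2: $m(2)>\varepsilon$.} Fix an integer $j\ge\max(2C_0D,\sqrt d/\theta)$, put $t=1/j$, and require $M\ge2C_0t^{k-d}$. If $m(1)\le M$, the identity map works. Otherwise, choose $s\in\{1+t,1+2t,\dots,2\}$ with $m(s)-m(s-t)\le DMt$. By (\ref{wall}) and (\ref{inside}), $\HH^k(\psi_{s,t}(Z)\cap R_s)\le M\le m(s)$, so $\psi_{s,t}$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The facts from dimension theory used below can be found in \cite{HW}. Passing to a compact subset, we may assume that $\dim K=k$. Set
$$r_n=2^{-n},\quad J=5^d,\quad\theta=\frac1{4J},\quad D=10^dC_0^{2J},\quad\Lambda=4\sqrt d\,J,$$
and take $\varepsilon$ and a large $M$ from Lemma \ref{surgery}. In this proof, dyadic cubes are closed.

\medskip\noindent{\em Step 1.} Fix $N$. For $n=N,N-1,\dots,0$, we construct continuous maps $g_n:K\to\R^d$ which move points by at most $(1+\sqrt d)r_n$. The measures $\sigma_n=\HH^k|_{g_n(K)}$ will satisfy
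\begin{equation}\label{upper}
\sigma_n(Q)\le C_0^JMr_n^k\qquad\text{for dyadic cubes $Q$ of side $r_n$,}
\end{equation}
and, when $n<N$,
\begin{align}
\sigma_{n+1}([A]_{\Lambda r_n})&\ge\sigma_n(A)&&\text{for compact sets }A,\label{hall}\\
\sigma_{n+1}(B(x,\Lambda r_n))&\ge\varepsilon C_0^{-J}r_n^k&&\text{for }x\in\supp\sigma_n.\label{seed}
\end{align}

Since $\dim K=k$, a partition of unity subordinate to a fine open cover of multiplicity $k+1$ gives a map of $K$ into a finite union of $k$-simplices which moves points by at most $r_N$. Following it by the projection of Lemma \ref{FF} in a very large cube, we obtain a map $g_N$ into the $k$-faces of the dyadic cubes of side $r_N$. As $M$ is large, (\ref{upper}) holds for $n=N$.

Suppose that $g_{n+1}$ has been constructed and write $r=r_n$. Colour the dyadic cubes of side $r$ with $J$ colours so that the cubes $4Q$ of any one colour are pairwise disjoint. Let $Z^0=g_{n+1}(K)$. We obtain $Z^j$ from $Z^{j-1}$ by applying Lemma \ref{surgery} to $Z^{j-1}\cap4Q$ for every $Q$ of colour $j$, leaving all other points fixed. This is a continuous map. By (ii) and (i) respectively, the measures $\sigma^j=\HH^k|_{Z^j}$ satisfy
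\begin{equation}\label{colour}
\sigma^j(A)\le C_0\,\sigma^{j-1}([A]_{\theta r}),\qquad\sigma^j(A)\le\sigma^{j-1}([A]_{4\sqrt d\,r}).
\end{equation}
The lemma is applicable at stage $j$, because the first inequality for the earlier stages and (\ref{upper}) for $n+1$ give
\begin{equation}\label{apriori}
\sigma^{j-1}(4Q)\le C_0^J\sigma_{n+1}(5Q)\le DMr^k.
\end{equation}

Let $g_n$ be $g_{n+1}$ followed by these $J$ maps. Together they move points by at most $r/4$, so $g_n$ has the required displacement. Iterating the second inequality in (\ref{colour}) proves (\ref{hall}). For a cube $Q$ of colour $j$, the first inequality gives
$$\sigma_n([Q]_{r/4})\le C_0^J\sigma^j(2Q).$$
With (iii), this proves (\ref{upper}). If $Q$ contains a point $x\in\supp\sigma_n$, the left side is positive, so $\sigma^{j-1}(4Q)>\varepsilon r^k$ by (iv). As $5Q\subset B(x,\Lambda r)$, (\ref{seed}) follows from (\ref{apriori}).

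\medskip\noindent{\em Step 2.} There is $\delta>0$ such that $\HH^k(g(K))>0$ for every continuous $g:K\to\R^d$ which moves points by at most $\delta$. Indeed, if $\HH^k(g(K))=0$, then $\dim g(K)\le k-1$ by Szpilrajn's theorem. Pulling back a fine cover of $g(K)$ gives an open cover of $K$ of multiplicity at most $k$ by sets of diameter at most $3\delta$. Since $\dim K=k$, this is impossible for small $\delta$. Thus we can fix $n_0$, independent of $N$, such that $\sigma_{n_0}\ne0$ whenever $N>n_0$.

A {\em chain} is a sequence $x_{n_0},\dots,x_N$ with $x_n\in\supp\sigma_n$ and $|x_{n+1}-x_n|\le\Lambda r_n$. Let $Y_N\subset g_N(K)$ be the set of last points of chains. It is compact, and it is non-empty by (\ref{seed}).

\medskip\noindent{\em Step 3.} Let $y\in Y_N$ and $n_0\le n<N$. Suppose that finitely many balls $B(z_i,r_{m_i})$ with $m_i\le N$ cover $Y_N\cap B(y,4\Lambda r_n)$. We claim that
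\begin{equation}\label{content}
\sum_ir_{m_i}^k\ge c\,r_n^k,\qquad c=c(d)>0.
\end{equation}
We may assume that all $m_i>n$. Let $U_m$ be the union of the open balls of radius $3\Lambda r_m$ centred at those $z_i$ for which $m_i=m$. Take a chain ending at $y$, put $A_n=\{x_n\}$, and define
$$A_{m+1}=\bigl(\supp\sigma_{m+1}\cap[A_m]_{\Lambda r_m}\bigr)\setminus U_{m+1},\qquad n\le m<N.$$

A point of $A_N$ would be the end of a chain passing through all the sets $A_m$, and would lie within $2\Lambda r_m$ of $A_m$ for each $m$. It would therefore belong to $Y_N\cap B(y,4\Lambda r_n)$ but to none of the covering balls. Hence $A_N=\varnothing$. On the other hand, using (\ref{seed}) at the first step, (\ref{hall}) at the later steps, and (\ref{upper}) to estimate $\sigma_m(U_m)$, we get
$$\sigma_N(A_N)\ge\varepsilon C_0^{-J}r_n^k-\sum_{m=n+1}^N\sigma_m(U_m)\ge\varepsilon C_0^{-J}r_n^k-C\sum_ir_{m_i}^k.$$
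This proves (\ref{content}).

\medskip\noindent{\em Step 4.} Along a subsequence, $Y_N$ converges in the Hausdorff metric to a non-empty compact set $Y\subset K$. Let $y\in Y$ and $n\ge n_0$, and choose $y_N\in Y_N$ tending to $y$. A finite cover of $Y\cap B(y,4\Lambda r_n)$ by open balls of dyadic radii also covers $Y_N\cap B(y_N,4\Lambda r_n)$ for large $N$ in the subsequence, so it satisfies (\ref{content}). Hence $Y$ is lower $k$-regular.
\end{proof}

To pass from content to measure, we prune a tree. See \cite{M} for a similar use of a subadditive set function.

\begin{lemma}\label{prune}
Let $Y$ be lower $s$-regular and let $h$ be a gauge with $h(t)/t^s$ non-increasing. Then $Y$ carries a measure $\mu\ne0$ with $\mu(B(x,r))\asymp h(r)$ for all $x\in\supp\mu$ and $0<r\le1$.
\end{lemma}

\begin{proof}
For a cell $Q$ of $Y$, let $\kappa(Q)$ be the infimum of $\sum h(\ell(R))$ over finite covers of $Q$ by cells $R\subset Q$. Then $\kappa(Q)$ is at most the sum of $\kappa$ over the children of $Q$. Since $h(\ell(R))\ge h(\ell(Q))(\ell(R)/\ell(Q))^s$, lower regularity gives an $a>0$ with
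$$a\,h(\ell(Q))\le\kappa(Q)\le h(\ell(Q)).$$

We select cells and give them masses satisfying
\begin{equation}\label{twosided}
\tfrac a2\,h(\ell(Q))\le m(Q)\le\kappa(Q).
\end{equation}
Start with one cell of $\Delta_0$ and $m=\kappa$. Once $Q$ is selected, select a minimal set of its children $Q'$ with $\sum\kappa(Q')\ge m(Q)$, and divide $m(Q)$ among them in proportion to $\kappa$. If only one child is selected, it receives all of $m(Q)$. Otherwise, minimality gives $\sum\kappa(Q')<2m(Q)$, so $m(Q')\ge\kappa(Q')/2$. Either way, (\ref{twosided}) persists.

Let $\mu$ be a weak limit of the measures $\sum m(Q)\delta_{z_Q}$, where the sum is over the selected cells of $\Delta_n$. Each point of $\supp\mu$ lies in the closure of a selected cell $Q$ of every generation, and $\mu(\overline Q)\ge m(Q)$. A ball of radius comparable to $8^{-n}$ meets boundedly many cells of $\Delta_n$. Since $h(2t)\le2^sh(t)$, both bounds follow from (\ref{twosided}).
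\end{proof}

Theorem \ref{regular} follows from Theorem \ref{lower} and Lemma \ref{prune} with $h(t)=t^k$.

\begin{proof}[Proof of Theorem \ref{main}(2), cases (b) and (c)]
It suffices to find a lower $s$-regular set $Y\subset K$ and a gauge $h\le\phi$ such that $h(t)/t^s$ is non-increasing and $\int_0^1h^{-1/k}<\infty$. Indeed, the measure $\mu$ of Lemma \ref{prune} then charges $\lesssim1/h(2^{-n})$ cubes of $\mathcal D_n$. By H\"older's inequality and (\ref{discrete}),
$$\mathscr E(\mu)\lesssim\sum_n2^{-n}h(2^{-n})^{-1/k}<\infty.$$
Lemma \ref{sufficient} gives a Lipschitz $k$-surface with $\mu(\Sigma)>0$, and the measure $\mu|_\Sigma$ shows that $\HH^\phi(K\cap\Sigma)>0$.

In case (c), we take $s=k$, $h=\phi$ and the set $Y$ of Theorem \ref{lower}.

In case (b), let $\rho(x,y)$ be the infimum of the integral in Lemma \ref{snowflake} over paths from $x$ to $y$. On $K$, this is a metric with $c|x-y|^p\le\rho(x,y)\le|x-y|^p$. In particular, it is doubling. Assouad's theorem \cite{A} says that for a doubling metric $\rho$ and $0<\alpha<1$, the metric $\rho^\alpha$ admits a bi-Lipschitz embedding into some Euclidean space. Taking $\alpha>1/p$, we get an embedding $\Phi$ of $K$ with $|\Phi(x)-\Phi(y)|\asymp|x-y|^{\alpha p}$. By Theorem \ref{lower}, $\Phi(K)$ contains a lower $k$-regular set. Its preimage $Y$ is lower $s$-regular with $s=\alpha pk>k$.

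Now put $h(t)=\inf_{0<v\le1}v^{-s}\phi(vt)$. Then $h\le\phi$, the function $h$ is non-decreasing, and $h(t)/t^s$ is non-increasing. Also $h(t)\gtrsim t^k$ on $[0,1]$, since the same is true of $\phi$. So $h$ is a gauge. Finally,
$$h(t)^{-1/k}\le\sum_{j\ge0}2^{-js/k}\phi(2^{-j-1}t)^{-1/k},$$
and therefore $\int_0^1h^{-1/k}\le\sum_{j\ge0}2^{j+1-js/k}\int_0^1\phi^{-1/k}<\infty$.
\end{proof}

\section{Intersections with Lipschitz surfaces}

The remaining assertions follow from an energy estimate, whose proof does not use the traveling salesman theorem.

\begin{theorem}\label{energy}
Let $K\subset\R^d$ be a compact UPL set and $\Sigma$ a Lipschitz $k$-surface. Then $\mathscr E(\mu)\le C(K,\Sigma)$ for every probability measure $\mu$ on $K\cap\Sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(1) and Theorem \ref{measures}]
If $\HH^\phi(K\cap\Sigma)>0$, Frostman's lemma gives a probability measure on $K\cap\Sigma$ with $\mu(Q)\lesssim\phi(\ell(Q))$ for $Q\in\mathcal D$. Then $\sum_n2^{-n}\phi(2^{-n})^{-1/k}\lesssim\mathscr E(\mu)<\infty$. By (\ref{discrete}), this proves Theorem \ref{main}(1).

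If $\mu$ is a finite measure on $K$ and $\Sigma$ is any Lipschitz $k$-surface, then $W_\mu\le W_{\mu|_\Sigma}<\infty$ $\mu$-a.e.\ on $\Sigma$. This gives necessity in Theorem \ref{measures}. Sufficiency is Lemma \ref{sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Extend a parametrization of $\Sigma$ to a Lipschitz map $f:\R^k\to\R^d$ which, outside a bounded set, takes a constant value at distance more than $4\sqrt d$ from $K$. After dilating the domain, $f$ is 1-Lipschitz. Let $\nu(A)=|f^{-1}(A)|$.

We only consider cubes $Q\in\mathcal D$ which meet $K\cap\Sigma$. Let $r_Q=\diam Q$, let $B_Q$ be the ball of radius $r_Q$ concentric with $Q$, and set
$$w(Q)=r_Q\,\nu(2B_Q)^{1-1/k},\qquad U(Q)=\sum_{R\subsetneq Q}w(R),\qquad V(Q)=U(Q)+w(Q).$$
Since $3B_Q\subset[K]_{4r_Q}$, the set $f^{-1}(3B_Q)$ is compact. Since $Q$ meets the image of the 1-Lipschitz map $f$, we have $\nu(2B_Q)\gtrsim r_Q^k$, and so $w(Q)\lesssim\nu(2B_Q)$.

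\medskip\noindent{\em Step 1.} By the Loomis--Whitney inequality, the projection of $\Omega=f^{-1}(2B_Q)$ along some coordinate direction has $(k-1)$-dimensional measure at least $|\Omega|^{1-1/k}$. (For $k=1$, the projection is a point and has measure 1.) Each line in that direction which meets $\Omega$ contains a segment which $f$ maps to a path in $3B_Q$ joining $2B_Q$ to $\partial(3B_Q)$. These paths have speed at most 1. Applying Lemma \ref{snowflake} to each of them and integrating over the lines, we get
$$\int_{3B_Q}\dist(y,K)^{p-1}d\nu(y)\ge c\,r_Q^p\,\nu(2B_Q)^{1-1/k}.$$
In other words,
\begin{equation}\label{local}
w(Q)\lesssim\int_{3B_Q}\Bigl(\frac{\dist(y,K)}{r_Q}\Bigr)^{p-1}d\nu(y).
\end{equation}

\medskip\noindent{\em Step 2.} We sum (\ref{local}) over the cubes $R\subsetneq Q$, for which $3B_R\subset2B_Q$. A point $y$ lies in $3B_R$ for boundedly many $R$ of each size, and only when $r_R\ge\dist(y,K)/4$. As $p>1$, the sum of the integrands is bounded. Hence $U(Q)\lesssim\nu(2B_Q)$, and so $V(Q)\lesssim\nu(2B_Q)$. By concavity,
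\begin{equation}\label{root}
V(Q)^{1/k}-U(Q)^{1/k}\ge\frac{w(Q)}{k\,V(Q)^{1-1/k}}\ge c'\ell(Q).
\end{equation}

\medskip\noindent{\em Step 3.} From now on, we only use cubes with $\mu(Q)>0$. Put $T(Q)=\mu(Q)^{1-1/k}V(Q)^{1/k}$. Summing over the children $Q'$ of $Q$ and using H\"older's inequality and (\ref{root}), we obtain
$$\sum_{Q'}T(Q')\le\mu(Q)^{1-1/k}U(Q)^{1/k}\le T(Q)-c'\ell(Q)\mu(Q)^{1-1/k}.$$
These inequalities telescope over the generations, giving
$$c'\,\mathscr E(\mu)\le\sum_{Q\in\mathcal D_0}T(Q)\lesssim\sum_{Q\in\mathcal D_0,\ Q\cap K\cap\Sigma\ne\varnothing}\nu(2B_Q)^{1/k}.$$
The right side is finite and does not depend on $\mu$.
\end{proof}

\end{document}
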